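\documentclass[conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{cite}
\setlist[enumerate,1]{label={(\arabic*)}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notations}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\Smooth}{\mathbf{Smooth}}
\newcommand{\Lens}{\mathbf{Lens}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\MM}{MM}

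\title{Taylor expansion in reverse mode and the exact cost of compositional differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal compositional method for computing any prescribed family of derivatives, of any order. The number of reals that must travel along each wire of a program is the non-commutative rank of an explicit space of Hankel matrices. The lower bound allows any number of adaptive forward and backward passes. It is attained by a monoidal functor that runs a truncated Taylor expansion forward, runs an adjoint backward, and collects the truncation errors in one register. For all derivatives of order at most $k$ in $d$ variables, the optimum is $\Theta(d^{\lfloor k/2\rfloor})$, against $\Theta(d^{k-1})$ for reverse mode nested with Taylor mode. The functor also gives a higher order Baur--Strassen theorem: for a program of length $s$, these derivatives take $O(s\,d^{\lfloor 2k/3\rfloor+\varepsilon})+d^{O(1)}$ operations, and $O(d^{k+\varepsilon})$ operations when $s\le d^{k/10}$.
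\end{abstract}

The chain rule can be evaluated from either end, and automated differentiation (AD) owes its efficiency to this freedom~\cite{GW}. Going forward, a gradient in $d$ variables needs $d+1$ numbers on each wire of the program. With one forward and one backward pass it needs two, and it costs only a constant times as much as the program~\cite{BS}.

At higher orders, the forward direction is well understood. Walch~\cite{Walch} shows that Taylor expansion of order $n$ is a functor $\T_n$ in any cartesian differential category with inverses for integers. He concludes by proposing a reverse mode counterpart, with efficiency as the motivation. Behind this proposal is a basic question. \emph{Given the derivatives that we want, what is the cheapest compositional way to compute them?} Many schemes are available: Taylor mode, its nestings with reverse mode~\cite{GW}, interpolation~\cite{GUW}, covelocities~\cite{Betancourt}, the forward Laplacian~\cite{Li} and collapsed Taylor mode~\cite{Dangel}. Each gives an upper bound, and leaves open whether another arrangement of passes does better.

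\textbf{Contribution of the paper:}
We answer this question for every \emph{query} $Q$, that is, every finite dimensional space of linear combinations of partial derivatives of a map $\R^d\to\R^e$ at a point. Each $P\in Q$ defines a bilinear form $(a,b)\mapsto P(ab)$ on truncated polynomials. The \emph{width} $\rho(Q)$ is the non-commutative rank of this space of forms.
\begin{enumerate}
\item A monoidal functor $\Rev$ answers $Q$ with $\rho(Q)$ numbers per wire and one additive register (Thms.~\ref{thm:split}--\ref{thm:correct}). It has $\T_n$ on smooth maps and backpropagation as special cases.
\item No compositional method does better. If $f$ feeds $g$ through $w$ wires, then separate procedures for $f$ and $g$ must exchange at least $(w-d)\rho(Q)$ reals, in however many rounds (Thm.~\ref{thm:comm}). A linear layer given as a black box must be called $\rho(Q)$ times (Thm.~\ref{thm:matvec}).
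\item For all derivatives of order at most $k$ of a scalar function, the width is
\[
\binom{d+\lfloor k/2\rfloor}{d}+\binom{d+\lceil k/2\rceil-1}{d}.
\]
So a backward pass halves the exponent of Taylor mode, and further passes gain nothing. Table~\ref{tab} lists other values.
\item For a program of length $s$ and fixed $k$, these derivatives can be computed in $O(s\,d^{\lfloor 2k/3\rfloor+\varepsilon})+d^{O(1)}$ operations. The best general bound known to us was $O(s\,d^{k-1})$, from the Baur--Strassen theorem. If $s\le d^{k/10}$, the time is almost linear in the size of the output (Cor.~\ref{cor:time}).
\end{enumerate}

\textbf{Proof methods:}
We never expand the Fa\`a di Bruno formula. We compute forward modulo an ideal $I$ of truncated polynomials. If $Q$ does not see $I^2$, the truncation errors propagate linearly, so an adjoint can carry them to the output. In the other direction, any protocol yields two linear subspaces that are orthogonal for all the forms $P(ab)$. Such subspaces need not be ideals, nor have a negligible square. The bounds meet because of Thm.~\ref{thm:split}: the least optimal subspace always has both properties.

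\textbf{Links with the $2n+1$ rule:}
The idea that information of order $n$ gives derivatives of order $2n+1$ is old. In perturbation theory it is Wigner's rule, and quantum chemistry uses several variants with Lagrange multipliers~\cite{Kristensen}. For arithmetic circuits, our formula~\eqref{eq:threefactors} is a form of the decomposition behind the depth reduction of Valiant, Skyum, Berkowitz and Rackoff~\cite{VSBR}. For Hessians, summing local second order terms weighted by adjoints is classical~\cite{GW}. What we add is the rule for an arbitrary query, its functoriality, its optimality, and its consequences for running time.

\textbf{Related work:}
Reverse differentiation is a functor to lenses in~\cite{RDC}; our target category adds a register to these. The higher order reverse methods of~\cite{Betancourt,Gower} propagate derivative tensors in the intermediate variables, whose size is in general not linear in the number of wires. For a single operator, forward evaluation in the apolar algebra appears in~\cite{BP}; we prove that it is optimal. Earlier lower bounds concern evaluation of the whole function as a black box~\cite{Pratt}, or forward evaluation in an algebra for multilinear monomial problems~\cite{KW}. Our model of communication is Abelson's~\cite{Abelson}; see~\cite{Blanc} for recent work on algebraic communication. Abelson's bound is the rank of one mixed Hessian, and Ex.~\ref{ex:curl} shows that this is not tight for families of derivatives.

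\textbf{Outline of the paper:}
Sec.~\ref{sec:weil} recalls Weil functors and defines queries. Sec.~\ref{sec:width} defines the width and proves that an ideal attains it. Sec.~\ref{sec:functor} builds $\Rev$, and Sec.~\ref{sec:optimal} proves the lower bounds. Sec.~\ref{sec:examples} computes widths. Sec.~\ref{sec:time} bounds running times.

\section{Weil functors and derivative queries}\label{sec:weil}

Let $\Smooth$ be the category of the spaces $\R^n$ and smooth maps. We write $f'$ for the Jacobian matrix of $f$. A \emph{Weil algebra} is a finite dimensional commutative real algebra $B=\R\oplus\m_B$, where $\m_B$ is a nilpotent ideal. For smooth $f:\R^n\to\R^m$, define $\T_Bf:B^n\to B^m$ by
\[
\T_Bf(y+u)=\sum_{\alpha}\frac{\partial^\alpha f(y)}{\alpha!}\,u^\alpha
\qquad (y\in\R^n,\ u\in\m_B^{\times n}).
\]
The sum is finite. If $f$ is polynomial, $\T_Bf$ is evaluation in $B$.

\begin{fact}[Sec.~35 of \cite{KMS}]\label{fact:weil}
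$\T_B$ is a functor that preserves finite products. For a proper ideal $I$ of $B$, reduction modulo $I$ is a natural transformation $\T_B\Rightarrow\T_{B/I}$.
\end{fact}

The functor $\T_n$ of~\cite{Walch} is the case $B=\R[x]/(x^{n+1})$. The iterated tangent functor $\T^n$ is the case $B=\R[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$. We write $\T_Bf'$ for $\T_B(f')$, which takes values in matrices over $B$. Applying $\T_B$ to the chain rule gives
\begin{equation}\label{eq:chain}
\T_B(g\circ f)'(a)=\T_Bg'(\T_Bf(a))\cdot\T_Bf'(a).
\end{equation}

\begin{lemma}\label{lem:first}
Let $I$ be a proper ideal of $B$, let $r\in B^n$, and let $\eta\in B^n$ have all its components in $I$. Then, componentwise,
\[
\T_Bf(r+\eta)\equiv\T_Bf(r)+\T_Bf'(r)\,\eta \pmod{I^2}.
\]
\end{lemma}
\begin{proof}
Since $I\subseteq\m_B$, the points $r$ and $r+\eta$ have the same real part $y$. Replacing $f$ by its Taylor polynomial at $y$, of large degree, changes none of the three terms. For polynomials, the claim is the binomial formula.
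\end{proof}

\begin{notation}
Fix $d,e,k\ge1$. Let
\[
R=\R[x_1,\dots,x_d]/(x_1,\dots,x_d)^{k+1},
\]
with maximal ideal $\m$. Let $n_j=\binom{d+j}{d}$ be the number of monomials of degree at most $j$, with $n_{-1}=0$. The \emph{jet} of $F:\R^d\to\R^e$ at $y$ is its Taylor polynomial $\T_RF(y+x)\in R^e$.
\end{notation}

\begin{definition}
A \emph{query} is a nonzero subspace $Q$ of the dual of $R^e$. For $b\in R^e$, let $Q(b)\in Q^*$ be the map $P\mapsto P(b)$. To \emph{answer} $Q$ on $F$ at $y$ is to compute $Q(\T_RF(y+x))$.
\end{definition}

For example, the Laplacian is the line spanned by $b\mapsto\Delta b(0)$. The \emph{full query} is the whole dual of $R^e$; it asks for all derivatives of order at most $k$.

\section{The width of a query}\label{sec:width}

For a linear subspace $L\subseteq R$, let
\begin{align*}
L^\perp&=\{b\in R^e \mid Q(ab)=0\text{ for all }a\in L\},\\
\cost(L)&=\codim L+\codim L^\perp .
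\end{align*}

\begin{definition}
The \emph{width} $\rho(Q)$, or simply $\rho$, is the minimum of $\cost(L)$. A subspace that attains it is \emph{optimal}.
\end{definition}

Equivalently, $\rho$ is the least value of $\codim L+\codim U$ over the subspaces $L\subseteq R$ and $U\subseteq R^e$ with $Q(LU)=0$.

\begin{remark}
For $P\in Q$, let $H_P(a,b)=P(ab)$. In the monomial bases this is a multivariate Hankel, or catalecticant, matrix. Fortin and Reutenauer~\cite{FR} prove that the minimum above is the non-commutative rank of the space $\{H_P\mid P\in Q\}$. For rational $Q$, it can therefore be computed in deterministic polynomial time from these matrices~\cite{GGOW,IQS}. Our proofs use only the definition.
\end{remark}

To propagate derivatives, we need more than a pair of subspaces.

\begin{definition}
A \emph{splitting} of $Q$ is a pair $(I,J)$ of a proper ideal $I\subset R$ and a submodule $J\subseteq R^e$ such that
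\[
Q(IJ)=0\qquad\text{and}\qquad IR^e\subseteq J .
\]
Its \emph{size} is $\codim I+\codim J$.
\end{definition}

Every splitting has size at least $\rho$. The next result says that the extra requirements cost nothing.

\begin{theorem}\label{thm:split}
There is a least optimal subspace $I$, and $(I,I^\perp)$ is a splitting of size $\rho$.
\end{theorem}
\begin{proof}
We start with the usual submodularity argument. We have $(L+M)^\perp=L^\perp\cap M^\perp$ and $(L\cap M)^\perp\supseteq L^\perp+M^\perp$, so
\[
\cost(L+M)+\cost(L\cap M)\le\cost(L)+\cost(M).
\]
Thus the optimal subspaces are closed under intersection, and there is a least one $I$. Let $J=I^\perp$.

If $u\in R$ is invertible, then $(uI)^\perp=u^{-1}J$. So $uI$ is optimal and has the dimension of $I$, which forces $uI=I$. The invertible elements span $R$, so $I$ is an ideal. It follows that $J$ is a submodule.

Now fix $\lambda\in R^e$. Consider the linear map
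\[
I\to R^e/J,\qquad a\mapsto a\lambda+J .
\]
Let $K$ be its kernel and $r$ its rank. For $a\in K$ and $a'\in I$, commutativity gives
\[
Q(a\cdot a'\lambda)=Q(a'\cdot a\lambda)=0,
\]
because $a\lambda\in J$. Hence $K^\perp$ contains $J+I\lambda$, whose codimension is $\codim J-r$. Therefore
\[
\cost(K)\le(\codim I+r)+(\codim J-r)=\rho .
\]
So $K$ is optimal, and $K=I$ since $I$ is least. This means that $I\lambda\subseteq J$. As $\lambda$ was arbitrary, $IR^e\subseteq J$.

Finally, $I=R$ would give $J=R^e$ and $Q(R^e)=0$, which is excluded. So $I$ is proper.
\end{proof}

\begin{remark}\label{rem:symmetry}
Let $\theta$ be an algebra automorphism of $R$ whose componentwise action on $R^e$ preserves $Q$. Then $(\theta L)^\perp=\theta(L^\perp)$, so $\theta$ preserves the least optimal subspace.
\end{remark}

\section{Reverse Taylor expansion as a functor}\label{sec:functor}

Fix a splitting $(I,J)$, and let
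\[
A=R/I,\qquad N=R^e/J .
\]
Then $A$ is a Weil algebra, and $N$ is an $A$-module because $IR^e\subseteq J$. Each wire will carry an element of $A$ forward and an element of $N$ backward.

Since $Q(IJ)=0$, there is a bilinear pairing
\[
N\times I\to Q^*,\qquad \pair{b+J}{\eta}=Q(\eta b).
\]
For $r\in R$ and $\eta,\eta'\in I$ it satisfies
\begin{equation}\label{eq:balanced}
\pair{\beta}{r\eta}=\pair{r\beta}{\eta},\qquad
\pair{\beta}{\eta\eta'}=0 .
\end{equation}
The second equation follows from the first, as $I$ annihilates $N$. For tuples we write $\pair{\beta}{\eta}=\sum_i\pair{\beta_i}{\eta_i}$. Choose a linear section $\sigma:A\to R$ of the quotient map with $\sigma(1)=1$. We apply it componentwise.

\begin{definition}
The objects of the category $\Lens$ are the natural numbers. A morphism $n\to m$ is a triple of smooth maps
\begin{gather*}
\varphi:A^n\to A^m,\qquad \psi:A^n\times N^m\to N^n,\\
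\chi:A^n\times N^m\to Q^* .
\end{gather*}
The composite of $(\varphi_1,\psi_1,\chi_1)$ followed by $(\varphi_2,\psi_2,\chi_2)$ is defined as follows. On $(a,\gamma)$, let $b=\varphi_1(a)$ and $\beta=\psi_2(b,\gamma)$. Its three values are
\[
\varphi_2(b),\qquad \psi_1(a,\beta),\qquad \chi_1(a,\beta)+\chi_2(b,\gamma).
\]
The identity has values $a$, $\gamma$, $0$. The tensor product acts by addition on objects, runs the maps $\varphi$ and $\psi$ side by side, and adds the maps $\chi$.
\end{definition}

The first two components form an ordinary lens. The third is a register to which every part of a program adds a contribution, and which no part reads. Since addition in $Q^*$ is associative and commutative, $\Lens$ is a strict monoidal category.

For $f:\R^n\to\R^m$ and $a\in A^n$, define the \emph{defect}
\[
\delta_f(a)=\T_Rf(\sigma a)-\sigma(\T_Af(a)).
\]
Its components lie in $I$, by Fact~\ref{fact:weil}. Let $\Rev f:n\to m$ be the morphism whose values on $(a,\beta)$ are
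\begin{equation}\label{eq:rev}
\T_Af(a),\qquad \T_Af'(a)^{\top}\beta,\qquad \pair{\beta}{\delta_f(a)} .
\end{equation}

\begin{theorem}\label{thm:functor}
$\Rev$ is a strict monoidal functor from $(\Smooth,\times)$ to $\Lens$.
\end{theorem}
\begin{proof}
The identity has defect $0$. The map $f\times g$ has a block diagonal Jacobian and defect $(\delta_f,\delta_g)$. So $\Rev$ preserves identities and tensor products.

For a composite $g\circ f$, the first component is right by Fact~\ref{fact:weil}, and the second by~\eqref{eq:chain}. For the third, let $b=\T_Af(a)$. Modulo $I^2$, Lemma~\ref{lem:first} gives
\begin{align*}
\T_R(g\circ f)(\sigma a)&=\T_Rg(\sigma b+\delta_f(a))\\
&\equiv\T_Rg(\sigma b)+\T_Rg'(\sigma b)\,\delta_f(a).
\end{align*}
Subtracting $\sigma(\T_Ag(b))$, we get
\[
\delta_{g\circ f}(a)\equiv\delta_g(b)+\T_Rg'(\sigma b)\,\delta_f(a)\pmod{I^2}.
\]
Pair this with $\gamma$ and use~\eqref{eq:balanced}. The entries of $\T_Rg'(\sigma b)$ act on $N$ through their classes in $A$, which are the entries of $\T_Ag'(b)$. Thus
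\[
\pair{\gamma}{\delta_{g\circ f}(a)}
=\pair{\gamma}{\delta_g(b)}+\pair{\T_Ag'(b)^\top\gamma}{\delta_f(a)} .
\]
This is the third component of $\Rev g\circ\Rev f$.
\end{proof}

The backward pass starts from the \emph{seed} $\nu\in N^e$, whose components are the classes of the standard basis of $R^e$.

\begin{theorem}\label{thm:correct}
Let $F:\R^n\to\R^e$ be smooth and $r\in R^n$. Let $a\in A^n$ be the class of $r$, and let $(b,\alpha,z)$ be the values of $\Rev F$ on $(a,\nu)$. Then
\begin{equation}\label{eq:answer}
Q(\T_RF(r))=Q(\sigma b)+z+\pair{\alpha}{r-\sigma a}.
\end{equation}
Taking $n=d$ and $r=y+x$ answers $Q$ on $F$ at $y$.
\end{theorem}
\begin{proof}
Let $\eta=r-\sigma a$. By Lemma~\ref{lem:first},
\[
\T_RF(r)-\sigma b\equiv\delta_F(a)+\T_RF'(\sigma a)\,\eta\pmod{I^2}.
\]
If the components of $\xi\in R^e$ lie in $I$, then $Q(\xi)=\pair{\nu}{\xi}$. Apply this to the left side, and use~\eqref{eq:balanced} as before.
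\end{proof}

\begin{example}\label{ex:gates}
Constants and linear maps have defect $0$. So a matrix $M$ is sent to $(Ma,\,M^\top\beta,\,0)$. In particular, copying a wire becomes an addition in the backward pass. Multiplication $\R^2\to\R$ has the following values on $((u,v),\beta)$:
\[
uv,\qquad(v\beta,\,u\beta),\qquad\pair{\beta}{\sigma(u)\sigma(v)-\sigma(uv)} .
\]
\end{example}

\begin{example}\label{ex:half}
The splitting $(0,R^e)$ has $N=0$ and gives the forward functor $\T_R$. For $e=1$, every query has the splitting
\begin{equation}\label{eq:half}
I=\m^{\lfloor k/2\rfloor+1},\qquad J=\m^{\lceil k/2\rceil}.
\end{equation}
Indeed $IJ=\m^{k+1}=0$ and $I\subseteq J$. For $k=1$ this is backpropagation. For $k=3$, the passes are those of the usual forward-over-reverse computation of the Hessian, and the register also delivers all the third derivatives.
\end{example}

\section{Optimality of reverse Taylor expansion}\label{sec:optimal}

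A compositional method treats the parts of a program separately, and relates them only by passing numbers. We prove two lower bounds for such methods. Neither assumes functoriality, linearity of the messages, or a bound on the number of passes.

\subsection{Communication between two subprograms}

Consider $g\circ f$, with $f:\R^d\to\R^w$, $g:\R^w\to\R^e$ and $w\ge d$. One party holds the jet of $f$, an element of $X=R^w$. The other holds $g$. We restrict $g$ to the space $Y$ of polynomial maps of degree at most $k+1$, which only strengthens a lower bound. The answer to be computed is
\[
\Phi(f,g)=Q(\T_Rg(f))\qquad(f\in X,\ g\in Y).
\]

\begin{definition}\label{def:protocol}
A \emph{protocol} with $c$ messages consists of a nonempty open set $\Omega\subseteq X\times Y$ and functions $m_1,\dots,m_c:\Omega\to\R$. Each has one of the two forms
\[
m_j=\mu_j(f,m_1,\dots,m_{j-1}),\quad m_j=\mu_j(g,m_1,\dots,m_{j-1}),
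\]
where $\mu_j$ is a $C^1$ function on an open set. The protocol \emph{answers} $Q$ if there are functions $p,q$, of any regularity, such that on $\Omega$
\[
\Phi(f,g)=p(f,m_1,\dots,m_c)+q(g,m_1,\dots,m_c).
\]
\end{definition}

So the parties may write to a common register for free. This includes the case where one of them must produce the whole answer. Since $\Omega$ can be small, methods with branching are covered as soon as they follow one smooth branch on some open set. Some regularity of the messages is necessary, since one real can encode many.

\begin{theorem}\label{thm:comm}
Some protocol answers $Q$ on all of $X\times Y$ with $w\rho$ messages. Every protocol that answers $Q$ has at least $(w-d)\rho$ messages.
\end{theorem}

The lower bound has two ingredients. The first is a rectangle property in the style of~\cite{Abelson}, proved in the appendix. The second is the additivity of the width over wires.

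\begin{lemma}\label{lem:rect}
For every protocol with $c$ messages, there are nonempty $C^1$ submanifolds $X'\subseteq X$ and $Y'\subseteq Y$ such that $X'\times Y'\subseteq\Omega$, all the messages are constant on $X'\times Y'$, and $\codim X'+\codim Y'\le c$.
\end{lemma}

\begin{lemma}\label{lem:sum}
Let $L\subseteq R^n$ and $U\subseteq(R^e)^n$ be linear subspaces such that $Q(\sum_ia_ib_i)=0$ for all $a\in L$ and $b\in U$. Then $\codim L+\codim U\ge n\rho$.
\end{lemma}
\begin{proof}
For $1\le i\le n$, let
\begin{align*}
L_i&=\{a_i\mid a\in L,\ a_1=\dots=a_{i-1}=0\},\\
U_i&=\{b_i\mid b\in U,\ b_{i+1}=\dots=b_n=0\}.
\end{align*}
These are the successive quotients of filtrations of $L$ and $U$. So $\codim L=\sum_i\codim L_i$, and likewise for $U$. For $a$ and $b$ as in the display, $\sum_ja_jb_j=a_ib_i$. Hence $Q(L_iU_i)=0$, and $\codim L_i+\codim U_i\ge\rho$ for each $i$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:comm}]
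Take a splitting of size $\rho$, by Thm.~\ref{thm:split}. The first party sends the class $a\in A^w$ of $f$. The second computes the values $(b,\alpha,z)$ of $\Rev g$ on $(a,\nu)$, and sends $\alpha\in N^w$. These are $w\rho$ reals. By Thm.~\ref{thm:correct}, we can take $p=\pair{\alpha}{f-\sigma a}$ and $q=Q(\sigma b)+z$.

Conversely, take a protocol with $c$ messages that answers $Q$. Shrink $\Omega$ so that the linear parts of $f_1,\dots,f_d$ are independent throughout; this is an open and dense condition. Apply Lemma~\ref{lem:rect} and choose $(f^\circ,g^\circ)\in X'\times Y'$. Let $L\subseteq X$ and $U\subseteq Y$ be the tangent spaces of $X'$ and $Y'$ at these points.

On $X'\times Y'$, the map $\Phi$ is a function of $f$ plus a function of $g$. So for $f\in X'$, the difference $\Phi(f,g)-\Phi(f^\circ,g)$ does not depend on $g\in Y'$. This difference is linear in $g$. Differentiating along $Y'$ gives $\Phi(f,h)=\Phi(f^\circ,h)$ for all $h\in U$ and $f\in X'$. Differentiating now along $X'$, we get
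\begin{equation}\label{eq:mixed}
Q\Big(\sum_{i=1}^w a_i\,\T_R(\partial_ih)(f^\circ)\Big)=0\qquad(a\in L,\ h\in U).
\end{equation}

The elements $f^\circ_i-f^\circ_i(0)$, for $i\le d$, form a basis of $\m/\m^2$. So their monomials of degree at most $k$ form a basis of $R$. Hence each $b\in R^e$ equals $h_b(f^\circ_1,\dots,f^\circ_d)$ for a unique polynomial map $h_b:\R^d\to\R^e$ of degree at most $k$, and $h_b$ is linear in $b$. Let $n=w-d$, and define linear maps $\iota:R^n\to X$ and $\kappa:(R^e)^n\to Y$ by
\[
\iota(a)=(0,\dots,0,a),\qquad
\kappa(b)=\sum_{i=1}^n y_{d+i}\,h_{b_i}(y_1,\dots,y_d).
\]
Then $\T_R(\partial_{d+i}\kappa(b))(f^\circ)=b_i$. By~\eqref{eq:mixed}, the subspaces $\iota^{-1}L$ and $\kappa^{-1}U$ satisfy the hypothesis of Lemma~\ref{lem:sum}. Taking a preimage does not increase codimension, so
\[
c\ge\codim L+\codim U\ge n\rho . \qedhere
\]
\end{proof}

In particular, suppose that a method passes $r$ numbers per wire, and a bounded amount of other data, in the sense of Def.~\ref{def:protocol}. Letting $w$ grow gives $r\ge\rho$.

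\subsection{Calls to a linear layer}

In many programs, most of the time is spent applying a large matrix $M$, such as a dense layer or a linear solver. A \emph{call} to $M$ is a product $Mv$ or $M^\top u$ with a real vector. Let $(a_j)$ and $(b_i)$ be the monomial bases of $R$ and $R^e$. Consider the program with one linear layer
\[
F_M(x)=\sum_{i,j}b_i(x)\,M_{ij}\,a_j(x).
\]

\begin{theorem}\label{thm:matvec}
In any program, $Q$ can be answered with $\rho$ calls to each occurrence of a linear layer. Conversely, consider a deterministic adaptive algorithm that accesses $M$ only by calls, and that answers $Q$ on $F_M$ at $0$ for all $M$. It makes at least $\rho$ calls on every $M$.
\end{theorem}
\begin{proof}
By Ex.~\ref{ex:gates}, $\Rev$ makes $\dim A$ forward calls and $\dim N$ transposed calls. Their sum is $\rho$ for the splitting of Thm.~\ref{thm:split}.

Conversely, run the algorithm on $M$. Let $\xi$ be orthogonal to all the vectors to which it applies $M$. Let $\zeta$ be orthogonal to all those to which it applies $M^\top$. The run on $M+\zeta\xi^\top$ is identical, so it gives the same answer. Thus
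\[
Q\Big(\big(\textstyle\sum_j\xi_ja_j\big)\big(\sum_i\zeta_ib_i\big)\Big)=0 .
\]
The two factors range over subspaces of $R$ and $R^e$ whose codimensions add up to at most the number of calls. So this number is at least $\rho$.
\end{proof}

\section{The width of usual queries}\label{sec:examples}

We now compute the entries of Table~\ref{tab}.

\begin{table}
\centering
\caption{Optimal number of reals per wire ($e=1$ unless stated)}
\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
\hline
Query & Width\\
\hline
Jacobian, $e$ outputs & $1+\min(d,e)$\\
Order $n$ expansion along a curve & $n+1$\\
Mixed derivative $\partial_1\cdots\partial_n$ & $2^n$\\
Pure derivatives $\partial_1^k,\dots,\partial_d^k$ & $d(k-1)+2$\\
Laplacian, or whole Hessian & $d+2$\\
All derivatives of order $\le3$ & $2d+2$\\
$\Delta^2$, or all derivatives of order $\le4$ & $(d+1)(d+4)/2$\\
All derivatives of order $\le k$ & $n_{\lfloor k/2\rfloor}+n_{\lceil k/2\rceil-1}$\\
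\hline
\end{tabular}
\end{table}

\begin{proposition}\label{prop:full}
The full query has width
\[
\min_{\lfloor k/2\rfloor\le j\le k}\ (n_j+e\,n_{k-j-1}).
\]
For $e=1$ this is $n_{\lfloor k/2\rfloor}+n_{\lceil k/2\rceil-1}$, the size of~\eqref{eq:half}.
\end{proposition}
\begin{proof}
By Rem.~\ref{rem:symmetry}, the least optimal subspace $I$ is stable under $GL_d(\R)$. It is therefore graded. Each homogeneous component of $R$ is irreducible, and $I$ is a proper ideal. So $I=\m^{j+1}$ for some $0\le j\le k$. For every such $j$ we have $(\m^{j+1})^\perp=\m^{k-j}R^e$, and so $\cost(\m^{j+1})=n_j+e\,n_{k-j-1}$. The inclusion $IR^e\subseteq I^\perp$ gives $j+1\ge k-j$, that is, $j\ge\lfloor k/2\rfloor$. For $e=1$, the cost is nondecreasing on this range, because $n_i-n_{i-1}$ is nondecreasing in $i$.
\end{proof}

By comparison, forward Taylor mode carries $n_k$ numbers per wire. Taylor mode of order $k-1$ applied to the gradient program carries $2n_{k-1}$.

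\begin{proposition}\label{prop:single}
If $Q$ is spanned by one operator $P$, then $\rho$ is the rank of $H_P$, and a purely forward method attains it. The operator $\Delta^r$ has width $n_r+n_{r-1}$.
\end{proposition}
\begin{proof}
For a single bilinear form, $\codim L^\perp\ge\operatorname{rank}H_P-\codim L$. Equality holds for the left kernel $K$ of $H_P$. This kernel is an ideal, and $(K,R^e)$ is a splitting with $N=0$.

Let $P(b)=\Delta^rb(0)$. If $b$ is homogeneous of degree $2r$, then $P(b)=2^rr!\,\mathbb E[b(\xi)]$ for a standard Gaussian vector $\xi$. The form $H_P$ pairs degree $i$ only with degree $2r-i$. If $a\ne0$ is homogeneous of degree $i\le r$, then $P(a\cdot a|x|^{2(r-i)})>0$. So this block has rank $n_i-n_{i-1}$. The blocks with $i>r$ are the transposes of those with $i<r$. The ranks add up to $n_r+n_{r-1}$.
\end{proof}

Thus the forward Laplacian~\cite{Li} is optimal. The single number $\Delta^rF(y)$ has the same width as the whole Taylor polynomial of order $2r$, and so has any query between the two, since width is monotone in $Q$. For $\Delta^2$, the general scheme of~\cite{Dangel} carries $\frac92d^2-\frac32d+4$ numbers, and two nested forward Laplacians carry $(d+2)^2$. The optimum is asymptotically $\frac12d^2$.

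\begin{proposition}\label{prop:matching}
Suppose that $Q$ is spanned by a set $S$ of partial derivatives $\partial^\gamma F_j$. Form the bipartite graph that joins $\alpha$ to $(\beta,j)$ whenever $\partial^{\alpha+\beta}F_j\in S$. Then $\rho$ is the size of a maximum matching.
\end{proposition}
\begin{proof}
The two sides of the graph index the monomial bases of $R$ and $R^e$. The monomials outside a vertex cover span subspaces $L,U$ with $Q(LU)=0$. So $\rho$ is at most the size of any cover.

Conversely, rescaling the variables preserves $Q$. By Rem.~\ref{rem:symmetry}, the least optimal subspace $I$ is spanned by monomials. Then $I^\perp$ is spanned by the monomials that have no neighbour in $I$. The remaining monomials, on both sides, form a cover of size $\rho$. We conclude by K\H{o}nig's theorem.
\end{proof}

For the order $n$ expansion along a curve, the edges from $i$ to $n-i$ form a perfect matching. For $\partial_1\cdots\partial_n$, the graph consists of $2^n$ disjoint edges. So the functors $\T_n$ and $\T^n$ compared in~\cite{Walch} are each optimal for their own query. For the pure derivatives, the graph consists of $d(k-1)$ disjoint edges and two stars. Gunn~\cite{Gunn} notes that no way to compute these with overhead independent of $d$ is known. For $k\ge2$, Thms.~\ref{thm:comm} and~\ref{thm:matvec} rule out a compositional one.

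\begin{example}\label{ex:curl}
The width can exceed the rank of every $H_P$. Let $d=e=3$, $k=1$, and let $Q$ be the curl. Each nonzero $P\in Q$ is given by a skew-symmetric matrix of rank $2$, and $H_P$ has rank $1+2=3$. The least optimal subspace lies in $\m\cong\R^3$. For $L\subseteq\m$, we have $b\in L^\perp$ exactly when $\ell\times b(0)=0$ for all $\ell\in L$. For $\dim L=0,1,2,3$, the costs are thus $4,5,5,4$. Every component of the curl has width $3$, and the curl has width $4$.
\end{example}

\section{A higher order Baur--Strassen theorem}\label{sec:time}

The width does not count the work of updating the register. We now count all arithmetic operations. The register is never read during the passes, so its updates can be postponed and done together.

A \emph{program of length} $s$ is a straight-line program with $s$ instructions, inputs included. Each instruction is an input, a constant, a sum, a difference, a product, or a smooth unary primitive such as $\exp$ or $u\mapsto1/u$. We assume that a primitive and its first $k$ derivatives can be evaluated in $O(1)$ operations where they are needed. A program without primitives is \emph{arithmetic}. By Thm.~\ref{thm:functor}, $\Rev$ can be evaluated one instruction at a time.

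\begin{proposition}
Any query $Q$ can be answered on an arithmetic program of length $s$ in $O(\rho^3s)+C_Q$ operations. The first constant is absolute, and $C_Q$ depends only on $Q$.
\end{proposition}
\begin{proof}
Use a splitting of size $\rho$. Products in $A$ and actions on $N$ cost $O(\rho^3)$, so both passes cost $O(\rho^3s)$. By Ex.~\ref{ex:gates}, each multiplication contributes a fixed trilinear function of $(\beta,u,v)\in N\times A\times A$ to the register. Sum the tensors $\beta\otimes u\otimes v$, at cost $O(\rho^3)$ each, and apply one fixed linear map to the total. The cost of this map and of the other two terms of~\eqref{eq:answer} depends only on $Q$.
\end{proof}

For the gradient, $\rho=2$ and we recover the constant overhead of~\cite{BS}. For the full query we can do much better than $\rho^3$. From now on $e=1$, the order $k\ge2$ is fixed, and implicit constants may depend on $k$ and $\varepsilon$. Let $\MM(n,s,n)$ be the cost of multiplying an $n\times s$ matrix by an $s\times n$ matrix.

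\begin{theorem}\label{thm:time}
Let $t=\lceil k/3\rceil$. For a program of length $s$ with $d$ inputs, all partial derivatives of order at most $k$ at a point can be computed in
\[
O\big(d^{\,k-2t}\,\MM(d^t,s,d^t)\big)
\]
operations.
\end{theorem}
\begin{proof}
Run the program at the given point $y$. Replace each primitive by its Taylor polynomial of degree $k$ at the value of its argument. This takes $O(s)$ operations. By Fact~\ref{fact:weil}, it gives an arithmetic program $F$ of length $O(s)$ with the same jet at $y$.

Let $j=\lfloor k/2\rfloor$ and use the splitting~\eqref{eq:half}. Represent the elements of $A$ and $N$ by polynomials of degree at most $j$ and $k-j-1\le j$, and let $\sigma$ be the inclusion. For the full query, $Q^*=R$ and the pairing is the product of $R$. A homogeneous polynomial of degree $i$ has at most $d^i$ coefficients. So a truncated product costs $O(d^j)$, and the two passes cost $O(s\,d^j)$ if we ignore the register.

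They produce the output $b\in A$ and, for each multiplication $\ell$, its operands $u_\ell,v_\ell\in A$ and its adjoint $\beta_\ell\in N$. Since $j\ge1$, the last term of~\eqref{eq:answer} vanishes. Thm.~\ref{thm:correct} and Ex.~\ref{ex:gates} give the identity in $R$
\begin{equation}\label{eq:threefactors}
\T_RF(y+x)=b+\sum_\ell\beta_\ell\cdot(u_\ell v_\ell)_{>j},
\end{equation}
where the subscript keeps the terms of degree greater than $j$.

Split each factor into homogeneous components. The sum becomes a sum of $O(s)$ products $p_1p_2p_3$ of homogeneous polynomials. Each factor has degree at most $j$, and the total degree is at most $k$. Order the factors so that $p_3$ has the largest degree. Then $U=p_1p_2$ and $V=p_3$ both have degree at most $\lfloor2k/3\rfloor=k-t$. Computing all the $U$ takes $O(s\,d^{k-t})$ operations.

Group the products $UV$ by their pair of degrees $(i,i')$. There are $O(1)$ groups, and each has $i,i'\le k-t$ and $i+i'\le k$. For one group, let the coefficient vectors of the $U$ be the columns of a matrix. Let those of the $V$ be the rows of a second matrix. From the product of these matrices, we get $\sum UV$ by adding the entries that belong to the same monomial. This last step takes $O(d^k)$ operations.

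The product matrix has at most $d^i$ rows and $d^{i'}$ columns. Cut it into blocks of size at most $d^t\times d^t$. The number of blocks is at most
\[
d^{\max(i-t,0)+\max(i'-t,0)}\le d^{\,k-2t},
\]
by the constraints on $i,i'$ and because $k\ge2t$. Each block costs $O(\MM(d^t,s,d^t))$. Finally, $\MM(n,s,n)=\Omega(sn+n^2)$, so the stated bound absorbs the terms $s\,d^{k-t}$ and $d^k$.
\end{proof}

We use three known bounds.

\begin{fact}\label{fact:mm}
Let $\varepsilon>0$.
\begin{enumerate}
\item There is $\kappa$ with $\MM(n,n^\kappa,n)=O(n^{1+\kappa+\varepsilon})$~\cite{LR}.
\item $\MM(n,n,n)=O(n^{\omega+\varepsilon})$, where $\omega<2.38$~\cite{CW}.
\item $\MM(n,s,n)=O(n^{2+\varepsilon})$ for $s\le n^{0.3}$~\cite{LeGall}.
\end{enumerate}
\end{fact}

\begin{cor}\label{cor:time}
Fix $k\ge2$ and $\varepsilon>0$. For a program of length $s$ with $d$ inputs, all partial derivatives of order at most $k$ can be computed within each of the following bounds:
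\begin{enumerate}
\item $O(s\,d^{\lfloor2k/3\rfloor+\varepsilon}+d^C)$, where $C$ depends only on $k$ and $\varepsilon$;
\item $O(s\,d^{\,k-(3-\omega)\lceil k/3\rceil+\varepsilon})$, if $s\ge d^{\lceil k/3\rceil}$;
\item $O(d^{k+\varepsilon})$, if $s\le d^{k/10}$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Thm.~\ref{thm:time} with $n=d^t$, and Fact~\ref{fact:mm} with $\varepsilon'=\varepsilon/t$. Cutting the inner dimension into pieces of length $n^\kappa$ gives
\[
\MM(n,s,n)=O(sn^{1+\varepsilon'}+n^{1+\kappa+\varepsilon'}),
\]
which proves (1). For $s\ge n$, cutting it into pieces of length $n$ gives $O(sn^{\omega-1+\varepsilon'})$, which proves (2). For (3), note that $d^{k/10}\le n^{0.3}$.
\end{proof}

For every $k\ge4$ and small $\varepsilon$, the exponents of $d$ that multiply $s$ in (1) and (2) are less than $k-1$. For $k=4$, the overhead on long programs drops from $d^3$ to $d^{2+\varepsilon}$, which matches the width up to $d^\varepsilon$. Bound (3) is optimal up to $d^\varepsilon$, since there are $\Theta(d^k)$ outputs. Improvements to Fact~\ref{fact:mm}, such as those announced in~\cite{OAI}, carry over directly to (2) and (3).

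\section{Conclusion}

Taylor expansion has a reverse mode, and it is a monoidal functor once lenses are given an additive register. For every query, one forward and one backward pass achieve the least possible number of reals per wire, and this number is a non-commutative rank. At order $k$, the exponent of $d$ is $\lfloor k/2\rfloor$ for this number, and at most $\lfloor2k/3\rfloor+\varepsilon$ for the overhead in time on long programs.

Our lower bounds concern exact methods that keep subprograms separate. They are not circuit lower bounds, and they do not apply to stochastic estimators such as~\cite{STDE}. We do not know whether the time exponent can be lowered to the width exponent. In our algorithm, the gap comes from the terms of~\eqref{eq:threefactors} whose three factors have comparable degrees.

We have worked with smooth maps, where the pairing of adjoints with defects is available and the lower bounds can be stated. It remains to identify the structure that a reverse derivative category~\cite{RDC} needs in order to support this pairing, and to extend $\Rev$ to higher order programs.

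\appendices
\section{Proof of Lemma~\ref{lem:rect}}

The messages are $C^1$ functions on $\Omega$. The rank of a $C^1$ map is constant on the open set where it is largest. So, after shrinking $\Omega$ at most $c$ times, we may assume that $(m_1,\dots,m_j)$ has constant rank for every $j$.

Let $S$ be the set of indices $j$ at which this rank increases. At every point, the differentials $(dm_j)_{j\in S}$ are independent. Moreover, each $dm_j$ lies in the span of the $dm_i$ with $i\in S$ and $i\le j$.

Choose $(f^\circ,g^\circ)\in\Omega$, and let $m_j^\circ$ be the messages there. Complete $(m_j)_{j\in S}$ to $C^1$ coordinates that identify a neighbourhood $\Omega'$ of this point with a box. For $j\notin S$, the partial derivatives of $m_j$ vanish in all the coordinates other than the $m_i$ with $i\in S$ and $i<j$. So on $\Omega'$, the message $m_j$ is a function of these earlier messages.

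For $j\in S$, freeze the earlier messages by setting
\[
\bar\mu_j=\mu_j(-,m_1^\circ,\dots,m_{j-1}^\circ).
\]
This is a function of $f$ alone or of $g$ alone, defined near $f^\circ$ or $g^\circ$. By the chain rule, at $(f^\circ,g^\circ)$ the difference $dm_j-d\bar\mu_j$ lies in the span of the $dm_i$ with $i\in S$ and $i<j$. So the family $(d\bar\mu_j)_{j\in S}$ comes from $(dm_j)_{j\in S}$ by a unitriangular transformation, and it is independent.

Define $X'$ near $f^\circ$ by the equations $\bar\mu_j(f)=m_j^\circ$, for the $j\in S$ sent by the first party. Define $Y'$ near $g^\circ$ in the same way for the second party. By the implicit function theorem, these are $C^1$ submanifolds whose codimensions add up to $|S|\le c$. Shrink them so that $X'\times Y'\subseteq\Omega'$.

We show by induction on $j$ that $m_j=m_j^\circ$ on $X'\times Y'$. If $j\in S$, the induction hypothesis gives $m_j=\bar\mu_j$, which equals $m_j^\circ$ by the definition of $X'$ or $Y'$. If $j\notin S$, then $m_j$ is a function of earlier messages, and these have the same values as at $(f^\circ,g^\circ)$. \qed

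\end{document}
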